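\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\psc}{p^{\mathrm{sc}}}

\begin{document}

\title{The wild bootstrap and sign changes\\ with any number of treated units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a fixed number of treated units and many controls, the wild bootstrap with the null imposed is known to reproduce the statistic of a sign-changes test. We study this relation in finite samples and for any number $N_1$ of treated units. For least-squares estimators, we give a necessary and sufficient condition for the two statistics to be equivalent. We then show that the two \emph{tests} are not equivalent: up to an error of optimal order, the bootstrap p-value is the sign-changes p-value minus $2^{-N_1}$. A 5\% test with five or six treated units has limiting size 6.25\%, and a simple correction removes the excess. Finally, under smooth symmetric errors, the size of the wild bootstrap is within $C(h+e^{-\kappa N_1})$ of the nominal level, where $h$ is the maximal leverage. The order in $h$ is optimal, and an exponential term is unavoidable.
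\end{abstract}

\section{Introduction}

Many difference-in-differences (DiD) studies and experiments compare a handful of treated units with a large control group. A popular way to obtain a p-value is the wild bootstrap with the null imposed \citep{CGM}. \citet[Proposition 1]{AFW} give it a justification for such data. They fix the number $N_1$ of treated units, let the number $N_0$ of controls diverge, and impose three consistency conditions on the estimated counterfactual. The bootstrap statistic then has the same limit as the statistic of the sign-changes test of \citet{CRS}. This leaves open whether the two tests reach the same decisions, how accurate the bootstrap is, and what happens when $N_1$ is not fixed.

We answer these questions for least-squares estimators with any number of regressors. We first find the exact order of the distance between the two statistics, for every $N_1$ and every design (Proposition \ref{p:stat}). This gives a necessary and sufficient condition for their equivalence. It also shows that, for these estimators and under mild regularity, the first of the three consistency conditions is enough.

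We then show that the tests differ. The bootstrap p-value approximates the \emph{mid}-p-value \citep{Lancaster} of the sign-changes test (Proposition \ref{p:pval}). The sign-changes test rounds the nominal level down to a multiple of $2^{1-N_1}$. The bootstrap rounds it to the \emph{nearest} multiple, and so can over-reject however many controls there are. A small change in how the draws are counted restores equivalence, also for the general estimators of \citet{AFW} (Proposition \ref{p:gen}).

Our main result concerns size. Let $h$ be the maximal leverage of the covariates. Under symmetric errors and regularity conditions, Proposition \ref{p:size} shows that
\[
\big|\P[\text{reject}]-\alpha\big|\le C\,(h+e^{-\kappa N_1})
\]
for all $N_1$ and $N_0$. No power of $1/N_1$ appears. In a DiD design with $N$ units, the error is $O(1/N)$ from $N_1$ of order $\log N$ all the way to $N_1=N_0$.

Several earlier papers are related. \citet{MW17,MW18} document the erratic behavior of wild bootstrap tests with few treated clusters. \citet{CSS} link the wild cluster bootstrap to sign changes when there are $q$ large, homogeneous clusters, and show that ties can raise the size of its studentized version by at most $2^{1-q}$. Their conditions exclude our designs, in which we determine how the ties are resolved. \citet{Toulis} bounds the gap in size between randomization tests based on residuals and on true errors. His rate is $N^{-1/3}$ in regular problems, and his condition on near-ties fails when $N_1$ is fixed. \citet{Mammen} and \citet{Li} prove first-order validity with many covariates. \citet{DF} and \citet{DMN} derive refinements for studentized statistics from Edgeworth expansions, with a fixed number of regressors and a normal limit. We instead expand around the exact sign-changes distribution, which is why the dependence on $N_1$ is exponential. Exact tests can also be built by flipping blocks of observations \citep[see][and references therein]{Halk}, but these are different procedures from the one studied here.

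Section \ref{s:ex} illustrates the role of ties. Section \ref{s:set} presents the setting and Section \ref{s:res} the results. Sections \ref{s:rec} and \ref{s:dir} give recommendations and open questions. The longer proofs are in the appendix.

\section{Why the two tests can disagree: A simple example}\label{s:ex}

Consider a comparison of means with treated units $\J_1$, controls $\J_0$, and a null of no effect. With $\tilde e_j=Y_j-\bar Y$ and random signs $g_j$, the bootstrap estimator is
\[
\check\beta^g=\frac1{N_1}\sum_{j\in\J_1}g_j\tilde e_j-\frac1{N_0}\sum_{j\in\J_0}g_j\tilde e_j ,
\]
and the original estimator $\hat\beta$ corresponds to $g_j\equiv1$. A fraction $2^{1-N_1}$ of the draws give all treated units the same sign. In the sign-changes test these draws tie with the observed statistic and count against rejection. In the bootstrap, if $g_j=1$ on $\J_1$, then
\[
\check\beta^g-\hat\beta=-\frac1{N_0}\sum_{j\in\J_1}\tilde e_j-\frac1{N_0}\sum_{j\in\J_0}g_j\tilde e_j .
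\]
The first term is of order $N_0^{-1}$. The second is symmetric and of order $N_0^{-1/2}$. Both vanish, but together they break the tie, and only about half of these draws are counted. Table \ref{t:size} shows the consequences.

\begin{table}[h]
\centering
\caption{Limiting null rejection rates (\%) as $N_0\to\infty$}\label{t:size}
\begin{tabular}{llccccccc}
\toprule
Level & $N_1$ & $\le3$ & 4 & 5 & 6 & 7 & 8 & 9\\
\midrule
5\% & Sign changes & 0 & 0 & 0 & 3.13 & 4.69 & 4.69 & 4.69\\
 & Wild bootstrap & 0 & 0 & 6.25 & 6.25 & 4.69 & 4.69 & 5.08\\
10\% & Sign changes & 0 & 0 & 6.25 & 9.38 & 9.38 & 9.38 & 9.77\\
 & Wild bootstrap & 0 & 12.50 & 12.50 & 9.38 & 9.38 & 10.16 & 10.16\\
\bottomrule
\end{tabular}

\smallskip
{\small\textit{Notes:} the entries are computed from Corollary \ref{c:fixed}, not simulated.}
\end{table}

\section{Model-based setting}\label{s:set}

\subsection{Model, estimator, and tests}

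There are $N=N_1+N_0$ units with outcomes
\[
Y_j=m(X_j)+D_j\tau_j+\epsilon_j,\qquad \E[\epsilon_j]=0,
\]
where the covariates $X_j$ and the indicators $D_j=\mathbf 1\{j\in\J_1\}$ are fixed. In a DiD design with a common treatment date, $Y_j$ is the change in the average outcome of unit $j$. We test that the treatment effect is $c$, and write
\[
u_j=Y_j-cD_j-m(X_j).
\]
Statements about size assume that the $u_j$ are symmetric about zero. The other statements do not.

We regress $Y$ on $D$ and on a linear space of functions of $X$, of any dimension. Let $\hat\beta$ be the coefficient on $D$ and $\hat m$ the fitted function. Identify functions with their vectors of sample values, and let $P$ be the orthogonal projection on this space. Put $M=I-P$ and $z=MD$, and assume $z\neq0$. The approximation error is $b=Mm$. Imposing the null gives the fit $\tilde m=P(Y-cD)$ and the residuals $\tilde e=Mu+b$.

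Let $g$ be uniform on $\{-1,1\}^N$ and independent of the data, let $G=\operatorname{diag}(g)$, and let $\P_g$ denote probability given the data. The bootstrap refits the model to $cD+\tilde m+G\tilde e$ and obtains $(\check\beta^g,\check m^g)$. By the Frisch--Waugh--Lovell theorem,
\begin{equation}\label{e:fwl}
\hat\beta-c=\frac{z'\tilde e}{\|z\|^2},\qquad \check\beta^g-c=\frac{z'G\tilde e}{\|z\|^2}.
\end{equation}
We compare three p-values:
\begin{align*}
\hat p&=\P_g\big[\,|\check\beta^g-c|\ge|\hat\beta-c|\,\big],\\
\hat p^+&=\P_g\big[\,|\check\beta^g-c|\ge|\hat\beta-c|\ \text{ or $g$ is constant on }\J_1\big],\\
\psc&=\P_g\Big[\,\big|\textstyle\sum_{j\in\J_1}g_ju_j\big|\ge\big|\sum_{j\in\J_1}u_j\big|\,\Big].
\end{align*}
The first is the usual bootstrap p-value and the second is our correction. The third is the sign-changes p-value based on the true $u_j$. Note that $\hat p^+-2^{1-N_1}\le\hat p\le\hat p^+$.

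\subsection{Design measures and examples}

Our bounds involve four quantities:
\[
\rho=\frac{\|PD\|^2}{N_1},\quad \bar h=\frac1{N_1}\sum_{j\in\J_1}P_{jj},\quad h=\max_{j\le N}P_{jj},\quad B^2=\frac{(z'b)^2+\sum_jz_j^2b_j^2}{N_1}.
\]
The first three are observed, and $B=0$ under correct specification. The $j$th column of $P$ has norm $\sqrt{P_{jj}}$. Hence $|P_{jk}|\le h$ and $\rho\le N_1\bar h\le N_1h$. Also, $\|z\|^2=z'D=N_1(1-\rho)$.

\medskip
\noindent\textbf{Comparison of means and DiD.} The space consists of the constants, so $\rho=N_1/N$ and $\bar h=h=1/N$.

\medskip
\noindent\textbf{Stratum fixed effects.} Here $(PD)_j$ is the treated share in the stratum of unit $j$, and $1/h$ is the size of the smallest stratum.

\section{The wild bootstrap and sign changes}\label{s:res}

\subsection{Equivalence of the statistics}

\begin{assumption}[Independent continuous errors]\label{a:1}
The $u_j$ are independent, have densities bounded by $K$, and satisfy $\max_j\mathbb V(u_j)+\sum_j(\E u_j)^2\le\sigma^2$.
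\end{assumption}

This allows for heteroskedasticity, skewness, and stochastic treatment effects. It covers all fixed alternatives when $N_1$ is fixed, and $N_1^{-1/2}$-local alternatives in general. In limit statements, $K$ and $\sigma$ are held fixed. Define
\[
\Delta=\sqrt{N_1}\Big(\hat\beta-c-\frac1{N_1}\sum_{j\in\J_1}u_j\Big),\qquad
\Delta_g=\sqrt{N_1}\Big(\check\beta^g-c-\frac1{N_1}\sum_{j\in\J_1}g_ju_j\Big).
\]
\citet{AFW} prove that $\Delta,\Delta_g\overset p\to0$ for a general estimator of $m$, when $N_1$ is fixed and, for $j\in\J_1$,
\begin{equation}\label{e:afw}
\hat m(X_j)-m(X_j)\overset p\to0,\qquad \hat m(X_j)-\tilde m(X_j)\overset p\to0,\qquad \check m^g(X_j)-\tilde m(X_j)\overset p\to0 .
\end{equation}

\begin{proposition}\label{p:stat}
Suppose Assumption \ref{a:1} holds.
\begin{enumerate}
\item[(a)] For every $N_1$ and every design,
\[
\frac{1}{12K^2}\Big(\bar h+\frac\rho{1-\rho}\Big)\le\E[\Delta^2+\Delta_g^2]\le2\sigma^2\Big(\bar h+\frac{2\rho}{1-\rho}\Big)+\frac{2B^2}{(1-\rho)^2}.
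\]
\item[(b)] Along any sequence with $B\to0$, we have $\Delta,\Delta_g\overset p\to0$ if and only if $\rho+\bar h\to0$.
\item[(c)] If $N_1$ is fixed and $\|b\|_\infty$ is bounded, the first condition in \eqref{e:afw} alone implies $\rho+\bar h+B\to0$.
\end{enumerate}
\end{proposition}

The upper bound in (a) does not use the densities. In a DiD design, the equivalence extends from fixed $N_1$ to $N_1=o(N_0)$, and no further.

\subsection{From statistics to tests}

\begin{proposition}\label{p:pval}
Suppose Assumption \ref{a:1} holds. There is an absolute constant $C$ such that, for every $N_1$ and every design,
\begin{equation}\label{e:plus}
\E\,|\hat p^+-\psc|\le CK\big(\sigma\sqrt{\rho+\bar h}+B\big).
\end{equation}
If in addition $\rho>0$, as is the case when the regression has an intercept, then
\begin{equation}\label{e:mid}
\E\,\big|\hat p-(\psc-2^{-N_1})\big|\le CK\big(\sigma\sqrt{\rho+h}+B\big).
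\end{equation}
\end{proposition}

Remark \ref{r:opt} shows that the square-root rate is optimal. For $\alpha\in(0,1)$, let
\[
\alpha_{N_1}=2^{1-N_1}\big\lfloor 2^{N_1-1}\alpha+\tfrac12\big\rfloor
\]
be the multiple of $2^{1-N_1}$ nearest to $\alpha$.

\begin{corollary}\label{c:fixed}
Suppose Assumption \ref{a:1} holds, the treated $u_j$ are symmetric about zero, $N_1$ is fixed, $\rho>0$, and $h+B\to0$. Then
\[
\P[\psc\le\alpha]=2^{1-N_1}\lfloor2^{N_1-1}\alpha\rfloor\qquad\text{and}\qquad\limsup\P[\hat p^+\le\alpha]\le\alpha .
\]
If $2^{N_1}\alpha$ is not an odd integer, then $\P[\hat p\le\alpha]\to\alpha_{N_1}$.
\begin{proof}
Almost surely, $|\sum_{\J_1}g_ju_j|$ takes $2^{N_1-1}$ distinct values as $g$ varies. By symmetry, $\psc$ is then uniform on $\{k2^{1-N_1}:1\le k\le2^{N_1-1}\}$. Since $\rho\le N_1h\to0$, both bounds in Proposition \ref{p:pval} vanish. Finally, $\alpha$ is not an atom of $\psc-2^{-N_1}$, and $(2k-1)2^{-N_1}\le\alpha$ if and only if $k\le2^{N_1-1}\alpha+\frac12$.
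\end{proof}
\end{corollary}

The next result allows any estimator of $m$, linear or not. It describes how much \eqref{e:afw} says about the test.

\begin{proposition}\label{p:gen}
Let $N_1$ be fixed, let \eqref{e:afw} hold, and let the treated $u_j$ be independent with densities bounded by $K$. Then $\E|\hat p^+-\psc|\to0$. Consequently,
\[
\psc-2^{1-N_1}-o_{\P}(1)\le\hat p\le\psc+o_{\P}(1),
\]
and each bound is attained in some model.
\end{proposition}

The lower bound is attained in a comparison of means with zero control errors. If $N_1=1$, the bootstrap then rejects with probability tending to one, while the sign-changes test never rejects. \citet{PP} study size-one behavior of wild bootstrap tests in general.

\subsection{Size over the whole range of $N_1$}\label{s:size}

When $\rho$ is not small, the controls contribute to the variance of $\hat\beta$, and the equivalence above fails. The bootstrap remains accurate because it flips the controls as well. We show this under the following conditions, for some constant $L>1$.

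\begin{assumption}[Symmetry, smoothness, and overlap]\label{a:2}
\leavevmode
\begin{enumerate}
\item[(i)] We have $b=0$. The $u_j$ are independent and symmetric about zero, with $\E\exp(u_j^2/L^2)\le2$.
\item[(ii)] Each treated $u_j$ has a positive $C^2$ density $f_j$ with $\int[(f_j')^2+(f_j'')^2]/f_j\le L$.
\item[(iii)] The design satisfies $\rho\le1-1/L$ and $\|PD\|_\infty\le L$.
\end{enumerate}
\end{assumption}

The errors need not be identically distributed, and the control errors may be discrete or degenerate. Part (ii) holds if each treated error is a symmetric variable plus independent Gaussian noise with variance bounded below. Part (iii) holds with $L=2$ whenever $N_1h\le1/2$. It also holds in DiD and stratified designs with treated shares of at most one half.

\begin{proposition}\label{p:size}
Suppose Assumption \ref{a:2} holds, and let $\alpha\in(0,1)$. There are constants $C,\kappa>0$, depending only on $\alpha$ and $L$, such that for every $N_1$, every $N_0$, and any number of regressors,
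\[
\big|\P[\hat p\le\alpha]-\alpha\big|\le C\,\big(h+e^{-\kappa N_1}\big).
\]
\end{proposition}

The proof replaces the bootstrap critical value by a smooth function of the residuals that is even in each of them. Estimating $m$ perturbs the argument of this function by an amount of order $\sqrt h$. Symmetry reduces the first-order effect of the perturbation to $O(h)$, and integration by parts bounds the second-order effect.

\begin{corollary}\label{c:unif}
Suppose Assumptions \ref{a:1} and \ref{a:2} hold with fixed constants, $\rho>0$, and $h\to0$. Let $N_1$ vary arbitrarily. Then $\limsup\P[\hat p^+\le\alpha]\le\alpha$. If $\alpha$ is not a dyadic rational, then $\P[\hat p\le\alpha]-\alpha_{N_1}\to0$.
\begin{proof}
Pass to a subsequence on which $N_1$ is constant or diverges. Apply Corollary \ref{c:fixed} in the first case. In the second, apply Proposition \ref{p:size}, using $\hat p^+\ge\hat p$ and $\alpha_{N_1}\to\alpha$.
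\end{proof}
\end{corollary}

\begin{remark}[Optimality]\label{r:opt}
Take $N_1$ strata of size $k\ge2$, each with one treated unit. Include stratum effects, and let $b=0$ and the $u_j$ be iid $N(0,1)$. Both assumptions hold with constants free of $k$, and $\rho=\bar h=h=1/k$. The variables $T=z'u/\|z\|$ and $T_1=N_1^{-1/2}\sum_{\J_1}u_j$ are standard normal, and $T_1=\sqrt{1-h}\,T+\sqrt h\,Z$ with $Z\sim N(0,1)$ independent of $T$. As $N_1\to\infty$, the law of large numbers gives $\sum_jz_j^2\tilde e_j^2/\|z\|^2\overset p\to1-h$. The Lindeberg theorem, applied given the data, then yields
\[
\hat p=2\Phi\big(-|T|/\sqrt{1-h}\big)+o_{\P}(1),\qquad \psc=2\Phi(-|T_1|)+o_{\P}(1).
\]
On the event $\{1\le T\le2,\ -\frac12\le Z\le-\frac14\}$, these limits differ by at least a constant times $\sqrt h$. Hence the rate in Proposition \ref{p:pval} cannot be improved.

With $x_\alpha=\Phi^{-1}(1-\alpha/2)$, the limiting size is $2\Phi(-x_\alpha\sqrt{1-h})\ge\alpha+x_\alpha\Phi'(x_\alpha)h$. Hence the term $h$ in Proposition \ref{p:size} cannot be improved. If instead $N_1$ is fixed and $k\to\infty$, Corollary \ref{c:fixed} gives a limiting size error of at least $2^{-N_1}/10$ at $\alpha=0.05$. Hence an exponential term is also needed.
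\end{remark}

\section{Recommendations for practice}\label{s:rec}

We recommend reporting $\hat p^+$ in place of $\hat p$. It uses the same bootstrap draws and exceeds $\hat p$ by at most $2^{1-N_1}$. It also avoids the over-rejection in Table \ref{t:size}. In particular, with five treated units, any bootstrap rejection at the 5\% level is due to broken ties.

It is also useful to report $h$. When errors are plausibly symmetric and $N_1$ is moderate, leverage determines the accuracy of the test, and a small treated share is not by itself a concern.

\section{Directions for future research}\label{s:dir}

We have not identified the best constant $\kappa$ in Proposition \ref{p:size}. Remark \ref{r:opt} shows that $\kappa\le\log2$ at the 5\% level. We conjecture that the bound $C(h+2^{-N_1})$ holds, but our proof does not reach it. Proposition \ref{p:size} also relies on light tails and correct specification, and it would be useful to know how far these can be relaxed. Finally, all our results concern the unstudentized test. Studentization may improve the order in $h$.

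\appendix

\section{Proofs of Propositions \ref{p:stat}--\ref{p:gen}}

In this appendix $C$ denotes an absolute constant. For a vector $x$ and a set $A$, $x_A$ is $x$ with the coordinates outside $A$ set to zero. Assumption \ref{a:1} gives $\E(r'u)^2\le\sigma^2\|r\|^2$ for every $r$. A density bounded by $K$ has variance at least $1/(12K^2)$, so $K\sigma\ge12^{-1/2}$. We use the following result.

\begin{lemma}[\citealp{RV}, Theorem 1.2]\label{l:rv}
If the $u_j$ are independent with densities bounded by $K$, and $a\ne0$, then $a'u$ has a density bounded by $\sqrt2K/\|a\|$.
\end{lemma}

\subsection{Proof of Proposition \ref{p:stat}}

(a) Let $a=N_1^{-1/2}\{z/(1-\rho)-D\}$, so that $\|a\|^2=\rho/(1-\rho)$. By \eqref{e:fwl},
\[
\Delta=a'u+\frac{z'b}{\sqrt{N_1}(1-\rho)},\qquad \Delta_g=a_g'u+\frac{z'Gb}{\sqrt{N_1}(1-\rho)},\qquad a_g=MGa-\frac{PGD}{\sqrt{N_1}} .
\]
The two terms of $a_g$ are orthogonal, and $\E\|PGD\|^2=N_1\bar h$. Hence $\bar h\le\E\|a_g\|^2\le\bar h+\rho/(1-\rho)$. Since $\E(z'Gb)^2=\sum_jz_j^2b_j^2$, the upper bound follows. For the lower bound, condition on $g$ and use $\mathbb V(u_j)\ge1/(12K^2)$.

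(b) Sufficiency follows from (a). Conversely, Lemma \ref{l:rv} gives, for every $t>0$,
\[
\P[|\Delta|\le t]\le\frac{2\sqrt2Kt}{\|a\|},\qquad \P[|\Delta_g|\le t]\le\P[\|a_g\|\le\sqrt t]+2\sqrt2K\sqrt t .
\]
So $\Delta,\Delta_g\overset p\to0$ forces $\rho\to0$ and $\|a_g\|\overset p\to0$. The variable $\|PGD\|^2/N_1$ is at most $\min\{1,\|a_g\|^2\}$, so its mean $\bar h$ tends to zero.

(c) We have $\hat m-m=Pu-b-(\hat\beta-c)PD$. Its $j$th coordinate is affine in $u$. The coefficient vector is the $j$th column of $P$ plus a multiple of $z$, and these are orthogonal, so its norm is at least $\sqrt{P_{jj}}$. By Lemma \ref{l:rv}, consistency forces $P_{jj}\to0$ for $j\in\J_1$. Hence $\bar h$, $\rho$ and $\|PD\|$ tend to zero, and $(Pu)_j\overset p\to0$ on $\J_1$.

Next, $\hat\beta=N_1^{-1}\sum_{\J_1}(Y_j-\hat m(X_j))=O_{\P}(1)$, so $b_j\to0$ on $\J_1$. Finally, $z'b=\sum_{\J_1}b_j$ and $\sum_{\J_0}z_j^2b_j^2\le\|PD\|^2\|b\|_\infty^2$. Thus $B\to0$. \qed

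\subsection{Proof of Proposition \ref{p:pval}}

\begin{lemma}\label{l:sign}
Under Assumption \ref{a:1}, let $S=\sum_{j\in I}u_j$ with $I\neq\emptyset$, and let $V=r'u+x$ with $r$ and $x$ fixed. Then
\[
\P[S(S+V)\le0]\le CK\,(\sigma\|r\|+|x|)\,|I|^{-1/2}.
\]
\begin{proof}
The event implies $|S|\le|V|$. If $|I|\ge2$, split $I$ into sets $I_1,I_2$ of size at least $|I|/3$. Put $V_1=r_{I_1}'u$ and $V_2=V-V_1$. Then $|S|\le2|V_1|$ or $|S|\le2|V_2|$. Each $V_i$ is free of the errors in one of the two sets. Given all other errors, $S$ has a density bounded by $\sqrt6K|I|^{-1/2}$, by Lemma \ref{l:rv}. Since $\E|V_i|\le\sigma\|r\|+|x|$, the bound follows.

If $I=\{i\}$, the bound is trivial when $|r_i|>1/2$. Otherwise the event implies $|u_i|\le2|V-r_iu_i|$, and the right side is independent of $u_i$.
\end{proof}
\end{lemma}

We identify $g$ with the set $A=\{j:g_j=-1\}$, as in \citet{Hartigan}. Put $\tilde S(A)=z_A'\tilde e$ and $S(A)=D_A'u$. Since $|x-y|\ge|x+y|$ if and only if $xy\le0$,
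\begin{equation}\label{e:subset}
\hat p=\P_g[\tilde S(A)\tilde S(A^c)\le0],\qquad \psc=\P_g[S(A)S(A^c)\le0].
\end{equation}

\paragraph{Proof of \eqref{e:plus}.} Let $\pi=\P[A\cap\J_1\ne\emptyset,\ \tilde S(A)S(A)\le0]$. Draws that are constant on $\J_1$ are counted in both $\hat p^+$ and $\psc$. For the other draws, the two events in \eqref{e:subset} agree unless $\tilde S(A)S(A)\le0$ or $\tilde S(A^c)S(A^c)\le0$. Hence $\E|\hat p^+-\psc|\le2\pi$.

We have $\tilde S(A)-S(A)=r_A'u+z_A'b$, where $r_A=-P(D_A)-M((PD)_A)$. For any orthogonal projection $\Pi$ and vector $x$, $\E\|\Pi x_A\|^2=\frac14(\|\Pi x\|^2+\sum_jx_j^2\Pi_{jj})$. Therefore
\[
\E\|r_A\|^2\le\tfrac14N_1(2\rho+\bar h),\qquad \E(z_A'b)^2=\tfrac14N_1B^2 .
\]
The binomial variable $k=|A\cap\J_1|$ satisfies $\E[k^{-1}\mathbf 1\{k\ge1\}]\le2\,\E[(k+1)^{-1}]\le4/N_1$. Lemma \ref{l:sign} and the Cauchy--Schwarz inequality give $\pi\le CK(\sigma\sqrt{\rho+\bar h}+B)$.

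\paragraph{Proof of \eqref{e:mid}.} Exchanging $A$ and $A^c$ shows that
\[
\hat p^+-\hat p=2\,\P_g[A\subset\J_0,\ \tilde S(A)\tilde S(A^c)>0].
\]
Replacing $\tilde S(A^c)$ by $S(A^c)=S(\J_1)$ changes this by at most $2\pi$ in mean absolute value. For $A\subset\J_0$ we have $2\tilde S(A)=\zeta-\xi$, where
\[
\zeta=\sum_{j\in\J_0}z_j\tilde e_j,\qquad \xi=\sum_{j\in\J_0}g_jz_j\tilde e_j .
\]
Given the data, $\xi$ is symmetric. When $|\xi|>|\zeta|$, the sign of $\zeta-\xi$ is that of $-\xi$. Since $S(\J_1)\ne0$ almost surely,
\[
\E|\hat p^+-\hat p-2^{-N_1}|\le2\pi+2^{-N_1}\P[|\xi|\le|\zeta|].
\]
It remains to bound the last term by $CK(\sigma\sqrt h+B)$. Let $\lambda=N_1h$. If $\lambda>1/2$, then $2^{-N_1}\le\sqrt h$ and we are done.

Suppose $\lambda\le1/2$, and put $x=(PD)_{\J_1}$ and $y=(PD)_{\J_0}$. Since $|(PD)_j|\le\sqrt h\|PD\|$,
\[
\|x\|\le\sqrt\lambda\,\|PD\|,\qquad \|Px\|\le\sqrt\lambda\,\|x\|\le\lambda\|PD\|,\qquad \|y\|^2\ge\|PD\|^2/2>0 .
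\]
We have $z_{\J_0}=-y$ and $(PD)'\tilde e=0$. Hence
\[
\zeta=x'\tilde e=x'(u+b)-(Px)'u,\qquad \xi=-(MGy)'u-y'Gb .
\]
Let $t=\sigma\sqrt\lambda\|PD\|$. Markov's inequality gives $\P[|(Px)'u|>t]\le\sqrt\lambda$ and $\P[\|PGy\|>\|y\|/2]\le4h$. Outside the latter event, $\|(MGy)_{\J_0}\|\ge\|y\|/2$. Given $g$ and the treated errors, $\xi$ then has a density bounded by $4K/\|PD\|$, while $x'(u+b)$ is fixed. Thus
\[
\P[|\xi|\le|\zeta|]\le\sqrt\lambda+4h+8K\sqrt\lambda\,(2\sigma+\|b_{\J_1}\|).
\]
On $\J_1$ we have $z_j\ge1-\lambda\ge1/2$, so $\|b_{\J_1}\|\le2\sqrt{N_1}B$. Multiplying by $2^{-N_1}$ completes the proof. \qed

\subsection{Proof of Proposition \ref{p:gen}}

By Proposition 1 of \citet{AFW}, $\Delta,\Delta_g\overset p\to0$. If $g$ is not constant on $\J_1$, then $|\sum_{\J_1}g_ju_j|$ and $|\sum_{\J_1}u_j|$ differ by $2\min\{|S(A)|,|S(A^c)|\}$. This is at most $t$ with probability at most $2Kt$. So the events defining $\hat p^+$ and $\psc$ agree with probability tending to one, and $\E|\hat p^+-\psc|\to0$.

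If $m=0$ is known and $P=0$, then $\hat p=\psc$, which attains the upper bound. For the lower bound, take a comparison of means with $u_j=0$ on $\J_0$, and let $S=S(\J_1)$. All three differences in \eqref{e:afw} are at most $|S|/N$ in absolute value. Moreover, $z_j\tilde e_j=N_1S/N^2$ for every control, and $\tilde S(\J_1)=N_0^2S/N^2$. Hence $\tilde S(A)\tilde S(A^c)>0$ for every nonempty $A\subset\J_0$, and $\hat p=\hat p^+-2^{1-N_1}+2^{1-N}$. \qed

\section{Appendix to Section \ref{s:size}: Proof of Proposition \ref{p:size}}

Write $n=N_1$. Here $C$ and $\kappa$ are positive constants that depend only on $(\alpha,L)$ and may change from line to line. Put
\[
\eta=h+e^{-\kappa_0n},
\]
where $\kappa_0>0$ is small relative to finitely many constants below, none of which depends on $\kappa_0$. We show that the size error is at most $C\eta$. We may assume that $\eta$ is small, and hence that $n$ is large, since the claim is otherwise trivial.

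\subsection{Preliminaries}

The treated densities are bounded by $\int|f_j'|\le\sqrt L$. Let $v=z/\|z\|$. Assumption \ref{a:2}(iii) gives $\|v\|_\infty\le Cn^{-1/2}$ and $\sum_{\J_1}v_j=\sqrt{n(1-\rho)}\ge\sqrt{n/L}$. Therefore
\[
\mathcal I=\{j\in\J_1:v_j\ge1/(2\sqrt{Ln})\}\quad\text{has at least $\kappa n$ elements.}
\]
Define
\[
T=v'u,\qquad d_j=v_j(Pu)_j,\qquad w^s_j=v_ju_j-sd_j\quad(0\le s\le1).
\]
Thus $w^0$ and $w^1$ are the weighted errors and the weighted residuals. By Jensen's inequality,
\begin{equation}\label{e:d}
\E\|d\|^4\le\sum_jv_j^2\,\E(Pu)_j^4\le Ch^2 .
\end{equation}
For $w\in\mathbb R^N$, let $F_w$ be the distribution function of $g'w$, and let $\varphi(t,w)=\prod_j\cos(tw_j)$ be its characteristic function. By \eqref{e:fwl}, $\hat p=2\{1-F_{w^1}(|T|-)\}$ when $T\neq0$.

We need two bounds on $\varphi$. The idea that continuously distributed weights make a sum of random signs nearly smooth goes back at least to \citet{ABZ}. Our second bound extends it to residuals, which are dependent.

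\begin{lemma}\label{l:cf}
(a) For all $t$ and all $j,k$, $\E\prod_{l\ne j,k}|\cos(tv_lu_l)|\le e^{-\kappa\min\{t^2,n\}}$.

(b) Fix $R>0$. If $\kappa_0$ and $\eta$ are small enough, then $\E|\varphi(t,w^s)|\le3\eta^3$ for all $t\ge\sqrt n/(2R)$ and $s\in\{0,1\}$.
\begin{proof}
(a) Choose $C$ with $\P[|u_l|\le C]\ge3/4$. For $\omega\neq0$, the set of $|x|\le C$ with $|\sin\omega x|\le\varepsilon\min\{|\omega|,1\}$ has measure $O(\varepsilon)$, uniformly in $\omega$. For treated $l$, the density bound then gives $\E\sin^2(\omega u_l)\ge\kappa\min\{\omega^2,1\}$. Now use $|\cos x|\le1-\frac12\sin^2x$ and multiply over $l\in\mathcal I\setminus\{j,k\}$.

(b) Let $I\subset\mathcal I$ have $\ell$ elements, with $\ell h\le1/2$. Let $U$ and $y$ be the restrictions of $u$ and $u-sPu$ to $I$, and condition on the errors outside $I$. Then $y=JU+y^0$, where $y^0$ is fixed and $J$ is the identity minus $s$ times the corresponding block of $P$. The eigenvalues of $J$ lie in $[0,1]$, and $\det J\ge1-\ell h\ge1/2$. So $\|y-y^0\|\le\|U\|$, and $y$ has a density bounded by $2L^{\ell/2}$.

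The event $E=\{\|U\|^2\le2L^2\ell\}$ has $\P[E^c]\le2^\ell e^{-2\ell}\le e^{-\ell}$. On $E$ we have $1\le\exp(2\ell-\|y-y^0\|^2/L^2)$. Hence, for any integer $k\ge1$,
\[
\E\Big[\mathbf 1_E\prod_{j\in I}|\cos(tv_jy_j)|^k\Big]\le2\Big(e^2\sqrt L\,\sup_{\omega,x_0}\int|\cos\omega x|^ke^{-(x-x_0)^2/L^2}dx\Big)^{\ell},
\]
where the supremum is over $\omega\ge1/(4R\sqrt L)$ and $x_0\in\mathbb R$. This supremum tends to zero as $k\to\infty$. Fix $k=k(R,L)$ so that the right side is at most $2e^{-\ell}$. Jensen's inequality then gives
\[
\E|\varphi(t,w^s)|\le e^{-\ell}+(2e^{-\ell})^{1/k}\le3e^{-\ell/k}.
\]
Take $\ell=\lceil3k\log(1/\eta)\rceil$. This is allowed: $\ell\le3k\kappa_0n+1\le|\mathcal I|$ for small $\kappa_0$, and $\ell h\le\ell\eta\le1/2$ for small $\eta$.
\end{proof}
\end{lemma}

\subsection{A smooth critical value}

Fix a smooth even function $\vartheta:\mathbb R\to[0,1]$ that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Let $R$ and $\nu$ be constants depending only on $L$, specified in Section \ref{s:acc}. Let $\theta$ be a small constant. Define
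\[
Q_1=\sum_jw_j^2,\qquad Q_2=\sum_jw_j^4,\qquad Q_3=\sum_jw_j^2\,\vartheta(\sqrt n\,w_j/R),
\]
\[
\W_i=\{w:Q_1<iR,\ Q_2<i\theta,\ Q_3>\nu/i\},\qquad i=1,\dots,4,
\]
\[
H(x,w)=\frac12+\frac1{2\pi}\int\frac{\sin tx}{t}\,\vartheta(Rt/\sqrt n)\,\varphi(t,w)\,dt .
\]
The function $H(\cdot,w)$ is the convolution of $F_w$ with a Schwartz function of integral one. All derivatives in $w$ are measured in operator norm.

Let $w\in\W_4$ and $|t|\le\sqrt n/R$. For coordinates with $|w_j|\le R/\sqrt n$, we have $|\cos tw_j|\le e^{-t^2w_j^2/2}$. Their squares sum to more than $\nu/4$, and any three of them contribute at most $3R^2/n\le\nu/8$. So the product defining $\varphi$, with up to three factors omitted, is at most $e^{-\nu t^2/16}$ in absolute value.

Now differentiate $\varphi$ up to three times along unit vectors. A factor differentiated once, in direction $r$, contributes at most $\sum_j|tr_j\sin tw_j|\le t^2\|w\|$ after summing over its index. A factor differentiated $l\ge2$ times contributes at most $|t|^l$. So these derivatives are bounded by $C(1+t^6)e^{-\nu t^2/16}$.

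Put $\bar x=1+4\sqrt R\,\Phi^{-1}(1-\alpha/2)$. It follows that the derivatives of $H$ of order at most three are bounded by $C$ on $[-1,\bar x]\times\W_4$. Also, $|\partial_xH|\le C$ on $\mathbb R\times\W_4$.

Next, $|\varphi(t,w)-e^{-t^2Q_1/2}|\le t^4Q_2$, and $\nu/4<Q_1<4R$ on $\W_4$. By dominated convergence, $H$ and $\partial_xH$ are uniformly close to $\Phi(x/\sqrt{Q_1})$ and its derivative on $[-1,\bar x]\times\W_4$, if $\theta$ is small and $n$ is large. Fix such a $\theta$. Then
\begin{equation}\label{e:slope}
\partial_xH\ge\kappa\quad\text{on }[-1,\bar x]\times\W_4 ,
\end{equation}
and $H(x,w)=1-\alpha/2$ has a unique root $q_0(w)$ in $(0,\bar x-1)$. By the implicit function theorem, $q_0$ is smooth on $\W_4$, with derivatives of order at most three bounded by $C$.

On the ball $\{Q_1<4R\}$, each $Q_i$ has first and second derivatives bounded by $C$, and third derivatives bounded by $C\sqrt n$. Let $\chi\in[0,1]$ be a fixed smooth function of $(Q_1,Q_2,Q_3)$ that equals one on $\W_2$ and vanishes outside $\W_3$. Set $q=\chi q_0$, extended by zero. Then $q\ge0$ is smooth on $\mathbb R^N$, is even in each coordinate, and satisfies
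\begin{equation}\label{e:q}
\|\nabla q\|+\|\nabla^2q\|\le C,\qquad \|\nabla^3q\|\le C\sqrt n .
\end{equation}
Evenness and the Hessian bound give
\begin{equation}\label{e:gamma}
\partial_jq(w)=w_j\gamma_j(w),\qquad |\gamma_j|\le C,
\end{equation}
where $\gamma_j$ is also even in each coordinate. Finally, define $U_s=T-q(w^s)$.

\subsection{Accuracy of the smooth critical value}\label{s:acc}

We first show that $w^0\in\W_1$ with probability at least $1-Ce^{-\kappa n}$, by checking the three inequalities.
\begin{itemize}
\item Let $\lambda=\|v\|_\infty^{-2}\ge\kappa n$. Jensen's inequality gives $\E\exp(\lambda Q_1(w^0)/L^2)\le2^\lambda$. Hence $\P[Q_1(w^0)\ge2L^2]\le e^{-\lambda}$.
\item There are $\kappa_1,C_1>0$, depending only on $L$, such that each $j\in\mathcal I$ has $\kappa_1\le\sqrt n|w_j^0|\le C_1$ with probability at least $1/2$. Set $R=\max\{2L^2,2C_1\}$. By Hoeffding's inequality, at least $|\mathcal I|/4$ of these events occur with probability at least $1-e^{-\kappa n}$. In that case $Q_3(w^0)>\nu$, for a suitable $\nu=\nu(L)$.
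\item We have $Q_2\le\|w\|_\infty^2Q_1$. Also,
\[
\P[\|w^0\|_\infty^2\ge\theta/R]\le\sum_{j:v_j\ne0}2e^{-\theta/(RL^2v_j^2)}\le Ce^{-\kappa n}\sum_jv_j^2=Ce^{-\kappa n}.
\]
\end{itemize}
The $Q_i$ are $C$-Lipschitz on $\{Q_1<4R\}$. By \eqref{e:d}, $\|d\|$ exceeds any given constant with probability at most $Ch$. Therefore $w^0,w^1\in\W_2$ with probability at least $1-C\eta$.

Esseen's smoothing inequality \citep[Chapter V, Theorem 2]{Petrov} applies to a distribution function $F$ and a differentiable function $H$ of bounded variation with the same limits at $\pm\infty$. If $\hat F,\hat H$ are their Fourier--Stieltjes transforms and $\Lambda>0$, it states that
\[
\sup|F-H|\le C\int_{-\Lambda}^{\Lambda}\frac{|\hat F(t)-\hat H(t)|}{|t|}\,dt+\frac{C\sup|H'|}{\Lambda}.
\]
Taking $\Lambda=1/\eta$ gives, for $w\in\W_2$,
\[
\sup_x|F_w(x)-H(x,w)|\le C\eta+C\int_{\sqrt n/(2R)\le t\le1/\eta}\frac{|\varphi(t,w)|}{t}\,dt .
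\]
By Lemma \ref{l:cf}(b), the last integral has mean at most $3\eta^3\log(1/\eta)$ at $w=w^0$ and at $w=w^1$. So, outside an event of probability at most $C\eta$,
\begin{equation}\label{e:good}
w^s\in\W_2\quad\text{and}\quad\sup_x|F_{w^s}(x)-H(x,w^s)|\le C\eta,\qquad s=0,1 .
\end{equation}

This has two consequences. First, given $(|u_j|)_j$, the statistic $T$ has distribution function $F_{w^0}$, and $q(w^0)$ is fixed. Hence
\begin{equation}\label{e:oracle}
\P[U_0>0]=\E[1-F_{w^0}(q(w^0))]=\alpha/2+O(\eta).
\end{equation}
Second, by \eqref{e:slope} and \eqref{e:good}, there is a constant $C'$ such that the following holds on the event \eqref{e:good}. If $U_1>C'\eta$, then $T>0$ and $\hat p\le\alpha$. If $T>0$ and $U_1<-C'\eta$, then $\hat p>\alpha$. The map $u\mapsto-u$ preserves $\hat p$ and reverses $T$, so $\P[\hat p\le\alpha]=2\,\P[\hat p\le\alpha,T>0]$. Therefore
\begin{equation}\label{e:red}
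\big|\P[\hat p\le\alpha]-2\,\P[U_1>0]\big|\le C\eta+2\,\P[|U_1|\le C'\eta].
\end{equation}

\subsection{Integration by parts}

Let $\partial=n^{-1/2}\sum_{j\in\J_1}\partial/\partial u_j$, and write $\|\cdot\|_2$ for the $L^2(\P)$ norm. We have $\partial T=\sqrt{1-\rho}$. The vectors $\partial w^s$ and $\partial d$ are nonrandom, with
\[
\|\partial w^s\|\le\|v\|_\infty\le Cn^{-1/2},\qquad \|\partial d\|\le\|PD\|_\infty/\sqrt n\le\sqrt h .
\]
By \eqref{e:q}, for large $n$ and all $s\in[0,1]$,
\[
\partial U_s\ge\kappa,\qquad |\partial^2U_s|+|\partial^3U_s|\le C .
\]
Let $f=\prod_{\J_1}f_j$. The scores $f_j'/f_j$ are independent and centered, so Assumption \ref{a:2}(ii) gives $\|\partial f/f\|_2+\|\partial^2f/f\|_2\le C$.

Let $\psi$ be smooth, with $|\psi|\le1$ and bounded first and second derivatives. Let $V$ be a smooth function of $u$ such that $V$, $\partial V$ and $\partial^2V$ have polynomial growth. Condition on the control errors and integrate by parts in the treated errors:
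\begin{align*}
\int\psi'(U_s)Vf&=-\int\psi(U_s)\,\partial\Big(\frac{Vf}{\partial U_s}\Big),\\
\int\psi''(U_s)Vf&=\int\psi(U_s)\,\partial\Big\{\frac1{\partial U_s}\,\partial\Big(\frac{Vf}{\partial U_s}\Big)\Big\}.
\end{align*}
Each function being differentiated is integrable together with its derivative, so there are no boundary terms. The Cauchy--Schwarz inequality yields
\begin{equation}\label{e:ibp}
\big|\E[\psi^{(k)}(U_s)V]\big|\le C\sum_{i=0}^k\|\partial^iV\|_2,\qquad k=1,2 .
\end{equation}
Taking $k=1$ and $V=1$, and varying $\psi$, shows that $U_s$ has a density bounded by $C$.

\subsection{Replacing residuals by errors}

Take $\psi(y)=\Phi(y/\eta)$ and $\Psi(s)=\E\psi(U_s)$. The density bound gives $|\Psi(s)-\P[U_s>0]|\le C\eta$ and $\P[|U_1|\le C'\eta]\le C\eta$. In view of \eqref{e:oracle} and \eqref{e:red}, it remains to prove that $|\Psi(1)-\Psi(0)|\le Ch$.

Put $\Gamma_s=\nabla q(w^s)'d$ and $\Xi_s=d'\nabla^2q(w^s)d$. Then
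\[
\Psi'(s)=\E[\psi'(U_s)\Gamma_s],\qquad \Psi''(s)=\E[\psi''(U_s)\Gamma_s^2]-\E[\psi'(U_s)\Xi_s].
\]

\paragraph{The second derivative.} By \eqref{e:q} and the bounds on $\partial w^s$ and $\partial d$,
\[
|\partial^i\Gamma_s|\le C(\|d\|+\sqrt h)\quad(i\le2),\qquad |\partial^i\Xi_s|\le C(\|d\|+\sqrt h)^2\quad(i\le1).
\]
Here each occurrence of $\nabla^3q$ is offset by a factor $\partial w^s$. Now \eqref{e:d} and \eqref{e:ibp} give $|\Psi''(s)|\le Ch$ for all $s\in[0,1]$.

\paragraph{The first derivative.} By \eqref{e:gamma},
\[
\Psi'(0)=\sum_{j,k}v_j^2P_{jk}E_{jk},\qquad E_{jk}=\E\big[\gamma_j(w^0)\,u_ju_k\,\psi'(T-q(w^0))\big].
\]
Write $\psi'(y)=(2\pi)^{-1}\int e^{ity-\eta^2t^2/2}dt$ and condition on $(|u_l|)_l$. This fixes $\gamma_j(w^0)$ and $q(w^0)$. For $j\neq k$, the conditional mean of $u_ju_ke^{itT}$ is
\[
-u_ju_k\sin(tv_ju_j)\sin(tv_ku_k)\prod_{l\ne j,k}\cos(tv_lu_l).
\]
For $j=k$ it is $u_j^2\prod_l\cos(tv_lu_l)$. Moreover, if $\kappa_0$ is small,
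\[
\int(1+t^2)\,e^{-\eta^2t^2/2-\kappa\min\{t^2,n\}}dt\le C+C\eta^{-3}e^{-\kappa n}\le C .
\]
Independence and Lemma \ref{l:cf}(a) therefore give $|E_{jj}|\le C$, and $|E_{jk}|\le C|v_jv_k|$ for $j\ne k$. Hence
\[
|\Psi'(0)|\le Ch+C\sum_j|v_j|^3\sum_k|P_{jk}||v_k| .
\]
The treated indices contribute at most $nh\|v\|_\infty\le Ch\sqrt n$ to the inner sum. By the Cauchy--Schwarz inequality and $\rho\le nh$, the controls contribute at most
\[
\sqrt h\,\|v_{\J_0}\|\le\sqrt{h\rho/(1-\rho)}\le Ch\sqrt n .
\]
Since $\sum_j|v_j|^3\le\|v\|_\infty\le Cn^{-1/2}$, we obtain $|\Psi'(0)|\le Ch$.

Taylor's formula now gives $|\Psi(1)-\Psi(0)|\le Ch$. Thus $|\P[\hat p\le\alpha]-\alpha|\le C\eta$, which is the claim with $\kappa=\kappa_0$. \qed

\end{document}
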